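\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frechet}{Fr\'echet}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sweep}{\mathrm{Sweep}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}

\title{On Computing the Flipped Fr\'echet Measure in Two Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{flipped \frechet\ measure} of two curves is the largest separation that two agents can keep while each walks along one of the curves. Filtser, Goswami, Mitchell and Polishchuk introduced this measure and proved that, for curves with $n$ vertices on a line, it can be computed in $O(n\log^2 n)$ time.

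We give a short proof of their theorem, with running time $O(n)$. The algorithm grows a prefix of each curve, always extending the narrower one, and then does the same from the other end. Every number it records is an upper bound on the separation, and the agents attain the smallest of these numbers by following the algorithm. No exchange argument, decision procedure or search is needed.

We also give a short proof of the companion quadratic lower bound in the plane. It shows that, under the Orthogonal Vectors hypothesis, no approximation factor at all can be achieved in strongly subquadratic time.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The \frechet\ distance asks how close together two agents can stay as they walk along two given curves. Filtser, Goswami, Mitchell and Polishchuk~\cite{FGMP} asked how far apart they can stay, and called the answer the \emph{flipped \frechet\ measure} (FF). As in their paper, the agents are named Red and Blue. They may wait, and they may move at any speed, but they may not go back along their curves.

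The lead result of~\cite{FGMP} is that FF can be computed in $O(n\log^2 n)$ time in one dimension (Theorem~5 there).\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of~\cite{FGMP}.} It is paired with a conditional quadratic lower bound in two dimensions (Theorem~8 there). The purpose of this article is to prove the first theorem as simply as we can. We then reprove the second.

\vspace{5pt}
\noindent\textbf{Related Work.}
The 1D algorithm of Filtser et al.\ first solves a decision problem. One exchange argument reroutes a feasible traversal through the leftmost red vertex and the rightmost blue vertex. A second exchange argument justifies a greedy recursion, which is implemented with sorted lists and precomputed pointers. The optimum is then found by binary search over the vertex-to-vertex distances, using selection in a sorted matrix.

Equivalent problems have been solved in linear time under other names. Suppose that Red starts to the left of Blue. If $K$ is so large that the translate $R+K$ of the red curve lies to the right of the blue curve $B$, then $FF(R,B)=\max\{0,K-d_F(R+K,B)\}$, where $d_F$ is the \frechet\ distance; this is immediate from~\eqref{eq:gap} below. For such separated curves, Bringmann and K\"unnemann~\cite{BK17} gave a greedy near-linear decision algorithm. An unpublished linear-time algorithm of Cabello and Korman is reported in~\cite{BOS19}, and van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS25} obtain linear time by matching prefix minima of the curves. The problem also amounts to interleaving two sequences so as to minimize the largest sum of their current entries, an old topic in scheduling~\cite{AK78}. In this form it is solved in linear time by the more general Merge Dominator Lemma of Bodlaender, Jaffke and Telle~\cite{BJT20}, whose proof passes to typical sequences and then uses a Split Lemma and two Chop Lemmas.

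\vspace{5pt}
\noindent\textbf{Our results.}
In Section~\ref{sec:1d} we compute FF in 1D in linear time by running one loop twice. In view of the work above, our contribution is the proof and not the running time. Two ideas are borrowed: the agents rest at the most favorable vertices seen so far, and the traversal is put together from two halves that meet at the extreme vertices~\cite{FGMP,HKOS25,BJT20}. The earlier proofs must show that these restrictions lose nothing, which they do by modifying a given traversal. That step is absent here. We compare the intervals covered by two prefixes, and one number then serves two purposes: it bounds the separation of \emph{every} traversal (Lemma~\ref{lem:upper}), and it is a separation that the agents can keep during their next move (Lemma~\ref{lem:lower}). The curves need no preprocessing and no general position assumption.

In Section~\ref{sec:2d} we reduce Orthogonal Vectors to deciding whether $FF>0$ for two planar curves that lie on a fixed star with six legs. This extends the lower bound of~\cite{FGMP} from approximation factors above $\frac{\sqrt5}{2\sqrt2}\approx0.79$ to all positive factors, and it replaces a geometric case analysis by arithmetic modulo~3. The two sections are independent and self-contained. We do not treat the results of~\cite{FGMP} on discrete curves, polygons or graphs.

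\section{Flipped \frechet\ measure on the line and in the plane}

A polygonal curve $P$ of length $n$ is a continuous map from $[1,n]$ to $\mathbb{R}^d$ that is affine between consecutive integers. Its vertices are $P[1],\dots,P[n]$. We write $P[1,i]$ for the prefix that ends at the $i$th vertex, and $\rev{P}$ for the reversed curve. Throughout, Red's curve $R$ has length $n$ and Blue's curve $B$ has length $m$. By repeating a vertex we may assume that $n,m\ge2$. A \emph{traversal} of $R$ and $B$ is a pair of continuous non-decreasing surjections $f:[0,1]\to[1,n]$ and $g:[0,1]\to[1,m]$.

\begin{definition}[Flipped \frechet\ measure~\cite{FGMP}]
With the supremum taken over all traversals,
\[
FF(R,B)=\sup_{(f,g)}\ \min_{t\in[0,1]}\|R(f(t))-B(g(t))\|.
\]
\end{definition}

\subsection{A linear time algorithm for FF in 1D}\label{sec:1d}

Let $R$ and $B$ be curves on the real line, named so that $R[1]\le B[1]$. The \emph{gap} of a traversal at time $t$ is the signed difference $\gamma(t)=B(g(t))-R(f(t))$. It is continuous and $\gamma(0)\ge0$, so
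\begin{equation}\label{eq:gap}
\min_t|\gamma(t)|=\max\bigl\{0,\ \min_t\gamma(t)\bigr\}.
\end{equation}
It therefore suffices to maximize the smallest gap.

The procedure $\Sweep(R,B)$ starts with $i=j=1$ and repeats the following two steps until $(i,j)=(n,m)$. It returns the smallest number it has recorded.
\begin{enumerate}
\item Compare the right ends and the left ends of the intervals covered by the current prefixes:
\[
\rho=\max B[1,j]-\max R[1,i],\qquad \lambda=\min B[1,j]-\min R[1,i].
\]
If $i=n$, put $\rho=-\infty$ instead. If $j=m$, put $\lambda=-\infty$ instead.
\item If $\rho\ge\lambda$, record $\rho$ and increment $i$. Otherwise, record $\lambda$ and increment $j$.
\end{enumerate}
Thus, as long as both prefixes can be extended, the one that covers the shorter interval is extended.

\begin{lemma}\label{lem:upper}
In every traversal, the gap is at most $\Sweep(R,B)$ at some time.
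\end{lemma}

\begin{proof}
Take any iteration, with prefixes $R[1,i]$ and $B[1,j]$. Since $(i,j)\ne(n,m)$, some agent eventually leaves its prefix. Consider the first to do so, breaking a tie arbitrarily. If it is Red, then $i<n$, and Red has visited the point $\max R[1,i]$ while Blue was still in $B[1,j]$. The gap at that time was at most $\rho$. If it is Blue, then $j<m$, and Blue has visited $\min B[1,j]$ while Red was still in $R[1,i]$. The gap at that time was at most $\lambda$. In both cases the gap was at most the recorded number $\max\{\rho,\lambda\}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $R[p]$ be any leftmost vertex of $R$, and $B[q]$ any rightmost vertex of $B$. The agents can traverse $R[1,p]$ and $B[1,q]$ with the gap always at least $\Sweep(R,B)$.
\end{lemma}

\begin{proof}
The agents follow the sweep, so that between iterations Red rests at a leftmost vertex of $R[1,i]$ and Blue at a rightmost vertex of $B[1,j]$. Their initial gap is the first recorded number.

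Suppose that an iteration records $\rho$ and extends $R[1,i]$ to $R[1,i+1]$. If $i<p$ and $R[i+1]\le\min R[1,i]$, then Red walks forward to vertex $i+1$; otherwise it stays. During this walk Red is never to the right of $\max R[1,i]$, while Blue waits at $\max B[1,j]$, so the gap is at least $\rho$.

Symmetrically, when an iteration records $\lambda$, Blue walks forward to vertex $j+1$ if $j<q$ and $B[j+1]\ge\max B[1,j]$. It is never to the left of $\min B[1,j]$, while Red waits at $\min R[1,i]$, so the gap is at least $\lambda$.

Under these rules Red walks to vertex $p$ when the sweep reaches that vertex, and stays there. The same holds for Blue and vertex $q$.
\end{proof}

\noindent\textbf{Running time.}
A sweep has $n+m-2$ iterations. If we maintain the minimum and the maximum of each prefix, an iteration takes a constant number of subtractions and comparisons, and only a constant number of values are stored.

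\begin{theorem}\label{thm:1d}
Let $R$ and $B$ be polygonal curves in 1D, of lengths $n$ and $m$, with $R[1]\le B[1]$. Then
\[
FF(R,B)=\max\Bigl\{0,\ \min\bigl\{\Sweep(R,B),\ \Sweep(\rev{R},\rev{B})\bigr\}\Bigr\}.
\]
In particular, $FF(R,B)$ can be computed in $O(n+m)$ time with $O(1)$ working space.
\end{theorem}

\begin{proof}
Let $\delta$ be the smaller of the two sweep values. Neither lemma uses $R[1]\le B[1]$, so both apply to the reversed curves too. By Lemma~\ref{lem:upper}, applied to a traversal and to its time reversal, every traversal has gap at most $\delta$ at some time. Now fix $p$ and $q$ as in Lemma~\ref{lem:lower}. By that lemma, the agents can reach vertices $p$ and $q$ with gap at least $\delta$ from the starts of the curves, and also, walking backwards, from their ends. The first motion, followed by the time reversal of the second, is a traversal with gap always at least $\delta$. The formula follows from~\eqref{eq:gap}.
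\end{proof}

\subsection{A quadratic lower bound for FF in 2D}\label{sec:2d}

An instance of Orthogonal Vectors (OV) consists of vectors $u_1,\dots,u_N$ and $v_1,\dots,v_N$ in $\{0,1\}^D$. The question is whether there are $i,j$ with $u_i(k)v_j(k)=0$ for all $k$. We may assume that $D\ge2$. The \emph{OV hypothesis} states that for no $\eps>0$ can this be decided in $D^{O(1)}N^{2-\eps}$ time. It follows from the Strong Exponential Time Hypothesis~\cite{Wil05}. By an $\alpha$-approximation of $FF$ we mean a value between $\alpha\cdot FF$ and $FF$, such as the separation of an approximately optimal traversal.

\begin{theorem}\label{thm:2d}
From an instance of OV one can construct, in $O(ND)$ time, planar curves $R$ and $B$ of length $O(ND)$ such that $FF(R,B)\ge1/\sqrt2$ if there is an orthogonal pair, and $FF(R,B)=0$ otherwise. Hence, under the OV hypothesis, for no $\alpha>0$ and $\eps>0$ is there an $O(n^{2-\eps})$ time $\alpha$-approximation algorithm for FF on planar curves of length $n$.
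\end{theorem}

We first pass from curves to words. In a \emph{schedule} for two words $X$ and $Y$, Red goes from the first letter of $X$ to the last, and Blue does the same in $Y$. In each move exactly one agent advances by one position, and the agents are never on equal letters. This is the finite form of Winkler's ``clairvoyant demon'' problem~\cite{CTW93,Win00}.

Take the star whose six legs join the origin to the tips $(\pm1,0)$ and $(\pm1,\pm1)$, and label the legs with six letters. The \emph{curve of a word} goes from tip to tip in the order of the letters, passing through the origin in between.

\begin{lemma}\label{lem:star}
Let $R$ and $B$ be the curves of $X$ and $Y$. If $X$ and $Y$ have a schedule, then $FF(R,B)\ge1/\sqrt2$. Otherwise $FF(R,B)=0$.
\end{lemma}

\begin{proof}
To carry out a move of a schedule, one agent waits at a tip while the other walks on other legs. Every tip is at distance at least $1/\sqrt2$ from all other legs.

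Conversely, take a traversal in which the agents never meet. They pass through the origin at different times, and the order of these passages defines a sequence of moves. The first letters differ, since the starting points do. Suppose that some move makes the letters equal. Then one agent enters a leg that the other occupies. As they never meet, the occupant remains farther from the origin for as long as the newcomer's visit to this leg lasts. So the newcomer does not reach the tip during this visit, a contradiction. The moves therefore form a schedule.
\end{proof}

The outer frame of the construction below, with its resting places $x,s,t$, follows Bringmann~\cite{Bri14} and Filtser et al.~\cite{FGMP}. The latter also synchronize the agents by sending them around a cycle. Encoding coordinates by back-and-forth motion is in the spirit of~\cite{BOS19}.

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
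The six letters are $x,s,t$ and the three residues modulo 3. We write words using integers, each of which stands for its residue.
\begin{itemize}
\item To form $A_i$, take the list $0,1,\dots,D+3$. For every $k$ with $u_i(k)=1$, insert $k+1,k,k+1,k+2$ after the original entry $k+2$.
\item To form $B_j$, take the list $-2,-1,\dots,D+2$. For every $k$ with $v_j(k)=0$, insert $k-1,k$ after the original entry $k$.
\item Let $W$ be the list $D+2,D+1,\dots,1$.
\end{itemize}
The two words are
\[
X=x\;t\;W A_1 W A_2\cdots W A_N W\;s\;x,\qquad
Y=(s\,B_1\,t)\,(s\,B_2\,t)\cdots(s\,B_N\,t).
\]
Their curves have length $O(ND)$, and repeating a last vertex makes the two lengths equal. By Lemma~\ref{lem:star}, it suffices to show that a schedule exists if and only if there is an orthogonal pair.

When both agents are on integers, call Red's integer $r$ and Blue's integer $b$. Adjacent integers in either word differ by 1, and in a schedule $r-b$ is never a multiple of 3. Hence:
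\begin{equation}\label{eq:lock}
\text{while both agents remain on integers, $r-b$ stays in a single set $\{3c+1,3c+2\}$, $c\in\mathbb{Z}$.}
\end{equation}

Suppose that $u_i$ and $v_j$ are orthogonal. Blue advances to the $s$ before $B_j$ while Red waits on $x$. Red then advances to the start of $A_i$, and Blue enters $B_j$. If there were no insertions, the agents could move alternately through the pairs
\[
(r,b)=(0,-2),\ (0,-1),\ (1,-1),\ (1,0),\ \dots,\ (D+3,D+2).
\]
For each $k\in\{1,\dots,D\}$, this list contains the four consecutive pairs
\[
(k,k-1),\quad(k+1,k-1),\quad(k+1,k),\quad(k+2,k).
\]
If $u_i(k)=1$, then $v_j(k)=0$. The agents get through both insertions by letting $(r,b)$ run from the fourth pair back to the first and forward again. If $u_i(k)=v_j(k)=0$, Blue gets through its insertion by letting $(r,b)$ go from the third pair to the second and back. If $v_j(k)=1$, there is no insertion for $k$. After $B_j$, Blue steps to $t$ and waits while Red finishes $X$. Finally Blue finishes $Y$ while Red waits on $x$.

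For the converse, take a schedule. Blue cannot stay within one $B_j$ while Red traverses a copy of $W$. Indeed, $r$ would drop by $D+1\ge3$ and $b$ by at most 1, contrary to~\eqref{eq:lock}. This determines Blue's letter at two moments.
\begin{itemize}
\item \emph{When Red steps from $t$ into the first $W$, Blue is on $s$.} It is not on $t$. If it were in some $B_j$, then $r-b=D+2-b\ge0$ just after this step. By~\eqref{eq:lock}, we would keep $b<r\le D+2$ as Red traverses $W$. So Blue would not reach the last entry of $B_j$, and would stay within $B_j$.
\item \emph{When Red steps from the last $W$ to $s$, Blue is on $t$.} It is not on $s$. If it were in some $B_j$, then $r-b=1-b\le3$ just before this step. By~\eqref{eq:lock}, going back in time through $W$, we would keep $b\ge r-2\ge-1$. So Blue would not get back to the first entry of $B_j$, and would stay within $B_j$.
\end{itemize}
Between these two moments Red is on integers, and Blue traverses an entire $B_j$. Recall that $0\le r\le D+3$. At the start of $B_j$ we have $r-b\ge2$, and at its end $r-b\le1$. By~\eqref{eq:lock}, $r-b\in\{1,2\}$ throughout, and so Red goes from $r=0$ to $r=D+3$. These values occur only as the first and last entries of the lists $A_i$, so in the meantime Red traverses an entire $A_i$.

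If $u_i(k)=1$, then Red goes from $k+2$, where $b\ge k$, to $k$, where $b\le k-1$. Thus $B_j$ contains a step from $k$ to $k-1$, which means that $v_j(k)=0$. Hence $u_i$ and $v_j$ are orthogonal.

Finally, an $\alpha$-approximation of $FF(R,B)$ is positive exactly when there is an orthogonal pair. For $0<\eps<1$, computing one in $O(n^{2-\eps})$ time would decide OV in $O((ND)^{2-\eps})$ time.
\end{proof}

\end{document}
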